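\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Products of values of lower central words]{Products of values of lower central words in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
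Let $G$ be a finite $p$-group. De las Heras and Morigi proved that if $\gamma_r(G)$ is cyclic, or is $2$-generator and $p$ is odd, then $\gamma_r(G)$ is a slice, that is, the set of values of the word $\gamma_r$ when all variables but one are fixed.
We show that if $|\gamma_r(G):\gamma_r(G)^p|=p^d$ for any $d<p$, then $\gamma_r(G)$ is a product of at most $\min\{\lceil d/2\rceil,2d^{1-1/r}\}$ slices. The first bound is attained for large $r$, and the second is optimal up to an absolute constant.
For an arbitrary prime, we prove that $O_r(d^{1-1/r}\log 2d)$ values of $\gamma_r$ suffice when $\gamma_r(G)$ has rank $d$, and the exponent is best possible.
We also extend the theorem of de las Heras and Morigi to the metacyclic Sylow subgroups of odd order of $\gamma_r(G)$, for any finite group $G$.
\end{abstract}

\keywords{$p$-groups, commutators, lower central words, verbal width}
\subjclass[2020]{20D15, 20F12, 20F14}

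\maketitle

\section{Introduction}

For $r\ge 2$, the lower central word $\gamma_r$ is the left-normed commutator $[x_1,\ldots,x_r]$.
Its values in a group $G$ generate the term $\gamma_r(G)$ of the lower central series, but in general they do not exhaust it.
We are interested in how many values are needed to write an element of $\gamma_r(G)$, when we have information only on the subgroup $\gamma_r(G)$.

Most of the work on this question gives conditions under which one value is enough.
Let $G$ be a finite $p$-group and take first $r=2$.
All elements of $G'$ are commutators if $G'$ is cyclic (Rodney \cite{R}), and also if $G'$ is abelian and either has two generators, or has three generators and $p\ge5$ (Guralnick \cite{G}).
Commutativity was removed from these two statements in \cite{DF} and \cite{D}, respectively.
For arbitrary $r$, the cyclic case goes back to Dark and Newell \cite{DN}.
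Guralnick \cite{G2,G3} proved that, in any finite group, an abelian $2$-generator Sylow $p$-subgroup of $\gamma_r(G)$ consists of $\gamma_r$-values if $p\ge5$, and that this can fail if $p=2$.

The result closest to ours is due to de las Heras and Morigi. Let us call a subset of $G$ a \emph{slice} if it has the form
$$
\{[x_1,\ldots,x_{j-1},g,x_{j+1},\ldots,x_r]\mid g\in G\}
$$
for some $j$ and some fixed $x_i\in G$.
Their theorem \cite[Theorem A]{HM} says that, in a finite $p$-group, $\gamma_r(G)$ is a slice whenever it is cyclic, or $p$ is odd and it has two generators.
Our first result shows that these are the first two cases of a statement in all dimensions below $p$.

\begin{theoremA}
Let $G$ be a finite $p$-group, let $r\ge2$, and write $|\gamma_r(G):\gamma_r(G)^p|=p^d$.
If $d<p$, then there are slices $S_1,\ldots,S_k$ of $G$ such that
$$
\gamma_r(G)=S_1\cdots S_k\qquad\text{and}\qquad k\le\min\{\lceil d/2\rceil,\ 2d^{1-1/r}\}.
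$$
\end{theoremA}

Here $d$ is the minimum number of generators of $\gamma_r(G)$ if this subgroup is powerful, and also if it can be generated by $r$ elements (Lemma \ref{lemma generators}).
Thus the case $d\le2$ is the theorem of de las Heras and Morigi, which we do not use in the proof.
The bound $\lceil d/2\rceil$ is attained whenever $d\le 2^{r-1}/r$, and for all $d$ and $r$ there are groups which need $\frac13d^{1-1/r}$ slices (Example \ref{example sharp}).
Guralnick's example with $d=p=2$ shows that the hypothesis $d<p$ cannot simply be deleted.

Nevertheless, the exponent $1-1/r$ survives with no condition on the prime.
Recall that a finite group has rank at most $d$ if all of its subgroups can be generated by $d$ elements.

\begin{theoremB}
For every $r\ge2$ there is a constant $C_r$ with the following property.
If $p$ is any prime and $G$ is a finite $p$-group such that $\gamma_r(G)$ has rank at most $d$, where $d\ge1$, then every element of $\gamma_r(G)$ is a product of at most
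$$
C_r\,d^{1-1/r}\log(2d)
$$
$\gamma_r$-values. If $\gamma_r(G)$ is powerful, then $C_r\,d^{1-1/r}$ values suffice.
\end{theoremB}

Example \ref{example sharp} gives the lower bound $d^{1-1/r}/(3r)$ for all $p$, $d$ and $r$, with $\gamma_r(G)$ abelian.
By Example \ref{example rank}, the first assertion becomes false if the rank is replaced by the number of generators.
We do not know whether the logarithm is necessary, nor whether the bound $\lceil d/2\rceil$ of Theorem A holds for odd primes $p\le d$.

When $d\le 2$ we can also dispense with the nilpotency of $G$.
The next theorem contains the result of Guralnick on Sylow subgroups quoted above.
It contains \cite[Theorem A]{HM} too, since in that situation $\gamma_r(G)$ is powerful and $2$-generator, hence metacyclic.

\begin{theoremC}
Let $G$ be a finite group, let $r\ge2$, and let $P$ be a Sylow $p$-subgroup of $\gamma_r(G)$.
If $P$ is cyclic, or if $p$ is odd and $P$ is metacyclic, then $P$ is contained in a slice of $G$.
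\end{theoremC}

It is not enough here to assume that $P$ is $2$-generator (Example \ref{example Sylow}).
Finally, as in \cite{HM}, the results on $p$-groups pass to the inverse limit.

\begin{theoremD}
Theorems A and B hold for pro-$p$ groups, where subgroups are understood to be closed and generation to be topological.
\end{theoremD}

\textit{Notation and organization.\/}
We put $[x,y]=x^{-1}x^y$, and $[A,_n\,B]$ stands for $[A,B,\ldots,B]$ with $n$ copies of $B$.
The subgroup generated by the $n$-th powers in $H$ is $H^n$, and $d(H)$ is the minimum number of generators of $H$.
A normal subgroup $N$ of a finite $p$-group $H$ is powerfully embedded if $[N,H]\le N^p$ (or $[N,H]\le N^4$ when $p=2$), and $H$ is powerful if this holds for $N=H$. We refer to \cite{LM} for the basic theory.
Throughout, $W$ denotes $\gamma_r(G)$.

In Section \ref{section preliminaries} we solve the analogous problem for multilinear maps, and we set up the filtrations which carry the solution over to groups.
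Theorem A is proved in Sections \ref{section uniserial} and \ref{section nonuniserial}, according to the action of $G$ on $W/W^p$.
Section \ref{section modules} contains a result on modules which leads to Theorem B in Section \ref{section B}.
Theorems C and D are proved in Sections \ref{section C} and \ref{section D}, and the examples are collected in Section \ref{section examples}.

\section{Preliminaries}
\label{section preliminaries}

We use Hall's collection formula in the following form (see \cite[Proposition 1.1.32]{LGM}).

\begin{lemma}
\label{lemma Hall}
Let $x,y$ be elements of a group, let $p$ be a prime, and put $H=\langle x,y\rangle$ and $K=\langle x,[x,y]\rangle$. Then
\begin{align*}
(xy)^p&\equiv x^py^p\pmod{\gamma_2(H)^p\gamma_p(H)},\\
[x^p,y]&\equiv[x,y]^p\pmod{\gamma_2(K)^p\gamma_p(K)}.
\end{align*}
In particular, $[A^p,B]\le[A,B]^p[A,B,_{p-1}\,A]$ for normal subgroups $A$ and $B$.
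\end{lemma}

\begin{lemma}
\label{lemma generators}
Let $G$ be a finite $p$-group. If $d(W)\le r$, then $W'\le W^p$, and so $|W:W^p|=p^{d(W)}$.
\end{lemma}
\begin{proof}
We may assume that $W^p=1$. Suppose that $W'\ne1$.
As $W'\le\gamma_{2r}(G)$, the chain $\gamma_r(G)>\cdots>\gamma_{2r+1}(G)$ is strictly decreasing.
Now $|W:W'|\le p^r$ forces $W'=\gamma_{2r}(G)$ and $|W:\gamma_{r+1}(G)|=p$.
But then $W'=[W,\gamma_{r+1}(G)]\le\gamma_{2r+1}(G)$, a contradiction.
\end{proof}

In the next two lemmas, all vector spaces are finite-dimensional over $\F_p$.

\begin{lemma}
\label{lemma nonvanishing}
Given at most $p$ non-zero multilinear maps on $V_1\times\cdots\times V_s$, there is a point at which none of them vanishes.
Moreover, each of them is non-zero on a proportion at least $2^{-s}$ of the points.
\end{lemma}
\begin{proof}
For each map $\mu$, the vectors $v\in V_1$ with $\mu(v,V_2,\ldots,V_s)=0$ form a proper subspace.
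Such a subspace contains at most half of $V_1$, and $p$ of them do not cover $V_1$.
Both assertions follow by induction on $s$.
\end{proof}

Let $\mu\colon V_1\times\cdots\times V_r\to M$ be multilinear and let $X$ be a spanning subset of $V_1$.
By a \emph{linear slice} we mean a subspace of $M$ obtained by fixing all the arguments of $\mu$ but one, with the restriction that the first argument, if it is fixed, lies in $X$.

\begin{lemma}
\label{lemma multilinear}
Suppose that $r\ge2$, that the values of $\mu$ span $M$, and that $\dim M\le d$.
Let $k$ be the least number of linear slices whose sum is $M$. Then
\begin{equation}
\label{eq bounds}
k\le\lceil d/2\rceil,\qquad k\le 2^rd^{1-1/r},\qquad\text{and}\qquad k\le 2d^{1-1/r}\ \text{ if }d\le p.
\end{equation}
\end{lemma}
\begin{proof}
We claim that if all linear slices have dimension at most $\rho$, a positive integer, then $\dim M\le 2^{r(r-1)/2}\rho^r$, and even $\dim M\le\rho^r$ if $\rho<p$.
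This is obvious for $r=1$, and we use induction on $r$.
Choose $x_1,\ldots,x_m\in X$ so that
$$
0=M_0<M_1<\cdots<M_m=M,\qquad M_i=M_{i-1}+\langle\mu(x_i,V_2,\ldots,V_r)\rangle.
$$
The inductive hypothesis, applied to $\mu(x_i,\cdot)$, bounds $\dim M_i/M_{i-1}$ by $2^{(r-1)(r-2)/2}\rho^{r-1}$, and by $\rho^{r-1}$ if $\rho<p$.
On the other hand, the $m$ multilinear maps
$$
V_2\times\cdots\times V_r\longrightarrow M_i/M_{i-1},\qquad y\longmapsto\mu(x_i,y)+M_{i-1},
$$
are non-zero. At most $\rho$ of them are non-zero at any given $y$, because the corresponding vectors $\mu(x_i,y)$ are independent elements of a linear slice.
By Lemma \ref{lemma nonvanishing}, we get $m\le2^{r-1}\rho$, and $m\le\rho$ if $\rho<p$.
This proves the claim.

Let $e=\dim M>0$.
If $e\ge2$, the claim with $\rho=1$ gives a linear slice of dimension at least $2$. Factoring it out and repeating, we obtain $k\le\lceil e/2\rceil$.
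The claim also gives a linear slice of dimension at least $\theta e^{1/r}$, where $\theta=2^{(1-r)/2}$ in general and $\theta=1$ if $e\le p$.
By concavity, factoring it out lowers $e^{1-1/r}$ by at least $(1-1/r)\theta\ge\theta/2$.
Hence $k\le 2e^{1-1/r}/\theta$, which yields the other two bounds.
\end{proof}

\begin{corollary}
\label{corollary abelian}
Let $r\ge 2$ and let $\mu\colon A_1\times\cdots\times A_r\to Q$ be a multilinear map of finite abelian $p$-groups whose values generate $Q$.
If $d(Q)\le d$, then every element of $Q$ is a sum of at most $2^rd^{1-1/r}$ values of $\mu$.
\end{corollary}
\begin{proof}
Fixing all arguments but one gives a subgroup of $Q$ consisting of values.
By Lemma \ref{lemma multilinear}, a sum of at most $2^rd^{1-1/r}$ such subgroups covers $Q/pQ$, and so equals $Q$.
\end{proof}

For the rest of this section $G$ is a finite $p$-group.
We linearize $\gamma_r$ by means of filtrations of the kind introduced by Lazard \cite{L}, in which a commutator with $G$ has weight $a$ and a $p$-th power has weight $c$.
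The freedom to choose the weights will be essential.

\begin{definition}
Fix positive integers $a,c$ with $c\le(p-1)a$.
For $j\ge1$ and $n\in\Z$, put $\Gamma^j_n=\gamma_j(G)$ if $n\le ja$, and
$$
\Gamma^j_n=[\Gamma^j_{n-a},G]\,(\Gamma^j_{n-c})^p\qquad\text{if }n>ja.
$$
We abbreviate $G_n=\Gamma^1_n$ and $W_n=\Gamma^r_n$.
\end{definition}

For each $j$ this is a descending chain of normal subgroups which reaches $1$, and its factors are central and elementary abelian.
Clearly $\gamma_i(G)\le\Gamma^j_{ia}$ for $i\ge j$, and hence $\Gamma^j_n\le G_n$ by induction on $n$.
Since $c\le(p-1)a$, for all $n$ we have
\begin{equation}
\label{eq basic}
[\Gamma^j_n,G]\le\Gamma^j_{n+a}\qquad\text{and}\qquad(\Gamma^j_n)^p\,[\Gamma^j_n,_{p-1}\,G]\le\Gamma^j_{n+c}.
\end{equation}

\begin{lemma}
\label{lemma commutators}
For all $j$, $n$ and $m$ we have $[\Gamma^j_n,G_m]\le\Gamma^j_{n+m}\cap\Gamma^{j+1}_{n+m}$.
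\end{lemma}
\begin{proof}
Write $A_n=\Gamma^j_n$, and let $(B_n)$ be either of the chains $(\Gamma^j_n)$ and $(\Gamma^{j+1}_n)$.
We first check that $[A_n,G]\le B_{n+a}$. This is clear if $n\le ja$.
For $n>ja$, induction on $n$, Lemma \ref{lemma Hall} and \eqref{eq basic} give
\begin{gather*}
[A_{n-a},G,G]\le[B_n,G]\le B_{n+a},\\
[A_{n-c}^p,G]\le B_{n+a-c}^p[B_{n+a-c},_{p-1}\,G]\le B_{n+a}.
\end{gather*}
Thus $[A_n,G_m]\le B_{n+m}$ for $m\le a$.
For $m>a$ we use induction on $m$. By the three subgroup lemma,
$$
[A_n,[G_{m-a},G]]\le[A_n,G_{m-a},G]\,[A_{n+a},G_{m-a}]\le B_{n+m},
$$
and, as before, $[A_n,G_{m-c}^p]\le B_{n+m-c}^p[B_{n+m-c},_{p-1}\,G]\le B_{n+m}$.
\end{proof}

Consider the graded $\F_p$-spaces $\cG=\bigoplus\cG_n$ and $\cW=\bigoplus\cW_n$, where $\cG_n=G_n/G_{n+1}$ and $\cW_n=W_n/W_{n+1}$.
Note that $\cG_n=0$ for $n<a$ and $\cW_n=0$ for $n<ra$.
By Lemma \ref{lemma commutators}, commutation induces bilinear maps $\Gamma^j_n/\Gamma^j_{n+1}\times\cG_m\to\Gamma^{j+1}_{n+m}/\Gamma^{j+1}_{n+m+1}$.
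Therefore $\gamma_r$ induces a multilinear map
$$
\mu\colon\cG\times\cdots\times\cG\longrightarrow\cW,
$$
which sends $\cG_{n_1}\times\cdots\times\cG_{n_r}$ into $\cW_{n_1+\cdots+n_r}$.

\begin{lemma}
\label{lemma powers}
The following hold.
\begin{enumerate}
\item[(i)] The $p$-th power map induces linear maps $\pi\colon\cW_n\to\cW_{n+c}$.
\item[(ii)] Let $x\in\Gamma^j_n$ and $y\in G_m$, with $n,m\ge a$. Modulo $\Gamma^{j+1}_{n+m+c+1}$, we have $[x^p,y]\equiv[x,y]^p$ if $(p-1)n>c$, and $[x,y^p]\equiv[x,y]^p$ if $(p-1)m>c$.
\item[(iii)] If $a\nmid n$, then $\cW_n=\pi\cW_{n-c}$. If $n=ia$ with $i\ge r$, then $\cW_n$ is the sum of $\pi\cW_{n-c}$ and the image of $\gamma_i(G)$.
\item[(iv)] If $\gamma_i(G)\le W_{ia-c}^p$ for some $i\ge r$, then $\cW_n=\pi\cW_{n-c}$ for all $n>(i-1)a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume that $n\ge ra$, so that $(p-1)n>c$. If $H\le W_n$, then $\gamma_2(H)^p\gamma_p(H)\le W_{2n+c}W_{pn}\le W_{n+c+1}$, and Lemma \ref{lemma Hall} applies.

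In (ii), let $K=\langle x,[x,y]\rangle\le G_n$. By Lemma \ref{lemma commutators}, $\gamma_i(K)\le\Gamma^{j+1}_{in+m}$ for $i\ge2$.
The first congruence now follows from Lemma \ref{lemma Hall}. The second is obtained in the same way, using $\langle y,[y,x]\rangle$.

For the last two parts put $N_n=W_{n-c}^pW_{n+1}$, so that $N_n/W_{n+1}=\pi\cW_{n-c}$.
Since $W\le G_{2a}$ and $2(p-1)a>c$, we have
$$
[W_{n-c}^p,G]\le W_{n+a-c}^p[W_{n+a-c},_{p-1}\,W]\le N_{n+a},
$$
and so $[N_n,G]\le N_{n+a}$.
By induction on $n$, the definition of $W_n$ then yields $W_n=\gamma_{\lceil n/a\rceil}(G)N_n$ for all $n>(r-1)a$.
If $a\nmid n$, the first factor lies in $W_{n+1}$, and (iii) follows.
Finally, $\gamma_i(G)\le N_{ia}$ implies $\gamma_{i+1}(G)\le N_{(i+1)a}$, which proves (iv).
\end{proof}

Given $j$ and elements $x_i\in G_{n_i}$ for $i\ne j$, with classes $\overline{x}_i\in\cG_{n_i}$, we call
$$
f(g)=[x_1,\ldots,x_{j-1},g,x_{j+1},\ldots,x_r]
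$$
a \emph{slice map} of degree $e=\sum_{i\ne j} n_i$. We attach to it the graded subspace
$$
\cS(f)=\mu(\overline{x}_1,\ldots,\overline{x}_{j-1},\cG,\overline{x}_{j+1},\ldots,\overline{x}_r)\le\cW.
$$
The next lemma is a version, for several slices at once, of the lifting argument in \cite[Section 2]{HM}.

\begin{lemma}
\label{lemma lifting}
If $f_1,\ldots,f_k$ are slice maps with $\cW=\cS(f_1)+\cdots+\cS(f_k)$, then $W=f_1(G)\cdots f_k(G)$.
\end{lemma}
\begin{proof}
Let $f$ be a slice map of degree $e$, and let $h\in G_m$ and $g\in G$.
The identities
$$
[uv,y]=[u,y]^v[v,y]\qquad\text{and}\qquad[y,uv]=[y,u]^{v[v,y]}[y,v]
$$
show that $f(hg)f(g)^{-1}$ is obtained from $h$ by the same sequence of commutations as $f(h)$, each being followed by a conjugation.
Conjugation is trivial on the factors of our chains, so
\begin{equation}
\label{eq additive}
f(hg)\equiv f(h)f(g)\pmod{W_{m+e+1}}.
\end{equation}

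Now let $z\in W$, and suppose that $z=u\,f_1(g_1)\cdots f_k(g_k)$ with $u\in W_n$; for $n=ra$ we can take all $g_i=1$.
If $e_i$ is the degree of $f_i$, the hypothesis provides $h_i\in G_{n-e_i}$ with $u\equiv f_1(h_1)\cdots f_k(h_k)$ modulo $W_{n+1}$.
As $W_n/W_{n+1}$ is central, \eqref{eq additive} gives $z\equiv f_1(h_1g_1)\cdots f_k(h_kg_k)$ modulo $W_{n+1}$.
The result follows by induction on $n$.
\end{proof}

\section{Proof of Theorem A when the action is uniserial}
\label{section uniserial}

We say that $G$ acts uniserially on $W/W^p$ if $|\gamma_i(G)W^p:\gamma_{i+1}(G)W^p|\le p$ for all $i\ge r$.
In this case one slice is enough. For $r=2$ this was proved by de las Heras \cite[Theorem B]{D}.

\begin{theorem}
\label{theorem uniserial}
Let $G$ be a finite $p$-group acting uniserially on $W/W^p$, and suppose that $|W:W^p|\le p^{p-1}$.
Then there are $x_2,\ldots,x_r\in G$ such that
$$
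W=\{[g,x_2,\ldots,x_r]\mid g\in G\}.
$$
\end{theorem}
\begin{proof}
Take $a=1$ and $c=p-1$.
Since $\gamma_{r+p-1}(G)\le W^p$, Lemma \ref{lemma powers} (iv) gives
\begin{equation}
\label{eq periodic}
\cW_n=\pi\cW_{n-p+1}\qquad\text{for }n\ge r+p-1.
\end{equation}
For $r\le n<r+p-1$, the space $\cW_n$ is the image of $\gamma_n(G)$, and $\gamma_{n+1}(G)W^p\le W_{n+1}$.
Hence $\dim\cW_n\le1$ for these $n$, and then for all $n$ by \eqref{eq periodic}.

We claim that $\cW_{m+r-1}$ is spanned by $\mu(\cG_m,\cG_1,\ldots,\cG_1)$ for $1\le m\le p$.
For $m<p$ this holds because $\gamma_m(G)\le G_m$.
For $m=p$, the space is spanned by the classes of the powers $[z_1,\ldots,z_r]^p$ with $z_i\in G$, and by Lemma \ref{lemma powers} (ii),
$$
[z_1,\ldots,z_r]^p\equiv[[z_1,z_2]^p,z_3,\ldots,z_r]\pmod{W_{r+p}}.
$$
Moreover, Lemma \ref{lemma Hall} shows that
$$
[z_1,z_2]^p\in[z_1^p,z_2]\,\gamma_3(G)^p\gamma_{p+1}(G)\subseteq[G_p,G]\,\Gamma^2_{p+2},
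$$
and the claim follows.

For each $m\le p$ with $\cW_{m+r-1}\ne0$, choose $\xi_m\in\cG_m$ such that $\mu(\xi_m,\cdot)$ is non-zero on $\cG_1\times\cdots\times\cG_1$.
There are at most $p$ of these maps. So by Lemma \ref{lemma nonvanishing} there are $x_2,\ldots,x_r\in G=G_1$ such that the slice map $f(g)=[g,x_2,\ldots,x_r]$ induces a surjection $\cG_m\to\cW_{m+r-1}$ for every $m\le p$.

The same is then true for $m>p$, by induction on $m$.
Indeed, if $h\in G_{m-p+1}$, then $h^p\in G_m$, and since $m-p+1\ge2$, Lemma \ref{lemma powers} (ii) gives $f(h^p)\equiv f(h)^p$ modulo $W_{m+r}$.
By \eqref{eq periodic}, these elements cover $\cW_{m+r-1}$.
Therefore $\cS(f)=\cW$, and we conclude by Lemma \ref{lemma lifting}.
\end{proof}

\section{Proof of Theorem A when the action is not uniserial}
\label{section nonuniserial}

In the remaining case there is room to give $p$-th powers a smaller weight, and then they can be moved into any entry of a commutator.
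The following statement places no restriction on $d$, and it will also be needed for Theorem B.

\begin{theorem}
\label{theorem tame}
Let $G$ be a finite $p$-group with $|W:W^p|\le p^d$.
Assume that $\gamma_{r+p-2}(G)\le W^p$ if $p$ is odd, and that $\gamma_{r+1}(G)\le W^4$ if $p=2$.
Then $W$ is a product of $k$ slices, where $k$ satisfies \eqref{eq bounds}.
\end{theorem}
\begin{proof}
Take $(a,c)=(1,p-2)$ if $p$ is odd, and $(a,c)=(2,1)$ if $p=2$.
Lemma \ref{lemma powers} (iv) applies with $i=r+p-2$ in the first case, and with $i=r+1$ in the second, since $W^4\le W_{2r+1}^2$.
In both cases $\cW_n=\pi\cW_{n-c}$ for $n\ge ra+c$.
As $W^p\le W_{ra+c}$, the space $M=\cW/\pi\cW$ has order at most $|W:W_{ra+c}|\le p^d$.

By Lemma \ref{lemma powers} (iii), $M$ is spanned by the images of the subgroups $\gamma_i(G)$, $i\ge r$, in the spaces $\cW_{ia}$.
Since $\gamma_{i-r+1}(G)\le G_{(i-r+1)a}$, it is spanned by the values of the map $\cG\times\cG_a\times\cdots\times\cG_a\to M$ induced by $\mu$.
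Apply Lemma \ref{lemma multilinear} to this map, with $X$ the set of homogeneous elements of $\cG$.
Lifting the fixed arguments to $G$, we find slice maps $f_1,\ldots,f_k$, with $k$ as in \eqref{eq bounds}, such that
$$
\cW=\cS(f_1)+\cdots+\cS(f_k)+\pi\cW.
$$
Now $c<(p-1)a$, so Lemma \ref{lemma powers} (ii) applies in all degrees and shows that each $\cS(f_i)$ is $\pi$-invariant.
Since $\pi$ is nilpotent, the term $\pi\cW$ can be omitted, and Lemma \ref{lemma lifting} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{theorem uniserial}, we may assume that some factor of the chain of subgroups $\gamma_i(G)W^p$, $i\ge r$, has order at least $p^2$.
Then $2\le d<p$, so $p$ is odd, and the chain reaches $W^p$ in at most $d-1\le p-2$ steps.
Thus Theorem \ref{theorem tame} applies.
\end{proof}

\section{Preliminaries for the proof of Theorem B}
\label{section modules}

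When $p$ is small compared with $d$, we can no longer move $p$-th powers inside commutators.
We show instead that, from a bounded depth on, the action of a nilpotent group on a module is accounted for by very few of its elements.
In this section $A$ is a finite $p$-group, $I$ is the augmentation ideal of $\Z A$, and $M$ is a right $\Z A$-module of finite $p$-power order.
The first lemma is in the spirit of Green's hyperplane restriction theorem \cite{Gr}, with random elements in place of generic linear forms.

\begin{lemma}
\label{lemma random}
Suppose that $A$ is abelian. Let $t,m$ be positive integers, let $u>0$, and let $E$ be a subspace of $\Hom(MI^t,\F_p)$ with $\dim E<u^t$.
Choose $y_1,\ldots,y_{tm}\in A$ uniformly and independently.
Then the probability $\theta$ that some non-zero element of $E$ vanishes on all the subgroups $MI^{t-1}(y_i-1)$ is at most $(2^{t+1}-2)u/m$.
\end{lemma}
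\begin{proof}
For $y\in A$, $s\ge1$ and $\varphi\in\Hom(MI^s,\F_p)$, define $\partial_y\varphi\in\Hom(MI^{s-1},\F_p)$ by $\partial_y\varphi(v)=\varphi(v(y-1))$.
These operators commute, as $A$ is abelian.
If $\varphi\ne0$, then the elements $y$ with $\partial_y\varphi=0$ form a proper subgroup of $A$.

Let $E_i$ be the common kernel of $\partial_{y_1},\ldots,\partial_{y_i}$ in $E$, so that $\theta=\Pr(E_{tm}\ne0)$.
Let $y\in A$ be one more independent uniform element. By the previous remark,
$$
\Pr(\partial_yE_{tm}\ne0)\ge\theta/2.
$$
For $i<m$, the random variable $\dim\partial_yE_i$ has the same distribution as $\dim E_i-\dim E_{i+1}$.
Hence we can fix $i<m$ for which its expectation is less than $u^t/m$. By Markov's inequality,
$$
\Pr(\dim\partial_yE_i\ge u^{t-1})\le u/m.
$$
Since $\partial_yE_{tm}\le\partial_yE_i$, this gives $\theta/2\le u/m$ if $t=1$.

If $t\ge2$, note that $\partial_yE_{tm}$ is annihilated by $\partial_{y_l}$ for $m<l\le tm$, and that these $(t-1)m$ elements $y_l$ are independent of $\partial_yE_i$.
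We apply induction on $t$ to the space $\partial_yE_i$ whenever its dimension is less than $u^{t-1}$, and obtain $\theta/2\le u/m+(2^t-2)u/m$, as required.
\end{proof}

\begin{lemma}
\label{lemma deep}
For all positive integers $s,t,l$ there is a constant $C=C(s,t,l)$ with the following property.
Suppose that $A$ has class at most $s$, and let $\lambda\colon M\to Q$ be an additive map to a finite abelian $p$-group with $d(Q)\le d$, where $d\ge1$.
Then there is a set $Y$ of at most $Cd^{l/t}$ $l$-tuples of elements of $A$ such that
$$
\lambda(MI^{lt^s})\le\sum_{(y_1,\ldots,y_l)\in Y}\lambda\big(M(y_1-1)\cdots(y_l-1)\big).
$$
\end{lemma}
\begin{proof}
Assume first that $l=s=1$.
Let $E$ consist of the maps $\psi\circ\lambda$ with $\psi\in\Hom(\lambda(MI^t),\F_p)$, so that $\dim E\le d$.
For $u=2d^{1/t}$ and $m=\lceil2^{t+1}u\rceil$, the probability in Lemma \ref{lemma random} is less than $1$.
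So there are $y_1,\ldots,y_{tm}$ such that no maximal subgroup of $\lambda(MI^t)$ contains all the subgroups $\lambda(MI^{t-1}(y_i-1))$.
Their sum is then $\lambda(MI^t)$.

Next let $l=1$ and $s>1$, and argue by induction on $s$.
By a \emph{reduction} we mean factoring out of $Q$ a sum of $O_{s,t}(d^{1/t})$ subgroups of the form $\lambda(M(y-1))$.
It suffices to show that $\lambda(MI^{t^s})=0$ after $t+1$ reductions.
Put $T=t^{s-1}$, and let $J$ be the ideal of $\Z A$ generated by all $z-1$ with $z\in Z(A)$. Note that $IJ=JI$.
By the abelian case applied to $Z(A)$, one reduction makes $\lambda(MJ^t)=0$.
Suppose that we have achieved $\lambda(MI^{iT}J^{t-i})=0$ for some $0\le i<t$, and put $N=MI^{iT}J^{t-i-1}$.
Then $\lambda$ is defined on $N/NJ$, which is a module for $A/Z(A)$.
By induction, one more reduction makes $\lambda$ vanish on $NI^T=MI^{(i+1)T}J^{t-i-1}$.
After $t$ such steps, $\lambda(MI^{tT})=0$.

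Finally, let $l>1$. The case $l=1$, applied to the module $MI^{(l-1)t^s}$, shows that $\lambda(MI^{lt^s})$ lies in a sum of $O_{s,t}(d^{1/t})$ subgroups $\lambda_y(MI^{(l-1)t^s})$, where $\lambda_y(v)=\lambda(v(y-1))$.
Now apply induction on $l$ to each $\lambda_y$.
\end{proof}

\section{Proof of Theorem B}
\label{section B}

In this section, implied constants depend only on $r$.

\begin{lemma}
\label{lemma step}
Let $H$ be a finite $p$-group such that $K=\gamma_r(H)$ has rank at most $d$, where $d\ge1$.
Then every element of $K$ is congruent modulo $\gamma_r(K)$ to a product of $O(d^{1-1/r})$ $\gamma_r$-values of $H$.
\end{lemma}
\begin{proof}
It suffices to construct a normal series of length $O(1)$ from $K$ to $\gamma_r(K)$ such that each element of each factor is represented by a product of $O(d^{1-1/r})$ values.
All our factors will be abelian sections of $K$, hence $d$-generator.

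We regard $M=K/K'$ as a module for $A=H/K$, which has class at most $s=r-1$. Thus $MI^i=\gamma_{r+i}(H)K'/K'$.
Put $t=2r$ and $T=(r-1)t^s$.

We begin with $K/K'$. For $0\le i<T$, the word $\gamma_r$ induces a multilinear map
$$
\gamma_{i+1}(H)/\gamma_{i+2}(H)\times H/H'\times\cdots\times H/H'\longrightarrow MI^i/MI^{i+1}
$$
whose values generate the target, so Corollary \ref{corollary abelian} deals with this factor.
By Lemma \ref{lemma deep}, with $l=r-1$ and $\lambda$ the identity, $MI^T$ lies in a sum of $O(d^{(r-1)/(2r)})$ subgroups $M(y_1-1)\cdots(y_{r-1}-1)$.
Each of them consists of images of $\gamma_r$-values, so this deals with $MI^T$.

Now consider $Q=\gamma_j(K)/\gamma_{j+1}(K)$, where $2\le j<r$.
Let $X=\gamma_{j-1}(K)/\gamma_j(K)$, and let $\lambda\colon M\otimes X\to Q$ be the epimorphism induced by commutation.
We let $A$ act on $M\otimes X$ through the first factor only; this is allowed, since Lemma \ref{lemma deep} requires $\lambda$ only to be additive.
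Put $Q_i=\lambda((M\otimes X)I^i)$.
For $0\le i<T$, the commutator $[v,y_1,\ldots,y_{r-2},x]$ induces a multilinear map in $r$ variables
$$
\gamma_{i+2}(H)/\gamma_{i+3}(H)\times H/H'\times\cdots\times H/H'\times X\longrightarrow Q_i/Q_{i+1}
$$
whose values generate the target, and Corollary \ref{corollary abelian} applies again.

It remains to treat $Q_T$. By Lemma \ref{lemma deep} with $l=r-2$, it lies in a sum of $O(d^{(r-2)/(2r)})$ subgroups of $Q$, each of which is generated by the values of a bilinear map
$$
M\times X\longrightarrow Q,\qquad(v,x)\longmapsto[v,y_1,\ldots,y_{r-2},x],
$$
with the $y_i$ fixed.
By Corollary \ref{corollary abelian} for two variables, each element of such a subgroup is represented by a product of at most $4d^{1/2}$ $\gamma_r$-values.
Since $\frac{r-2}{2r}+\frac12=1-\frac1r$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $H_0=G$ and $H_{i+1}=\gamma_r(H_i)$.
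Suppose that $H_{l+1}$ is powerfully embedded in $H_l$.
Then $H_{l+1}$ is powerful, so $|H_{l+1}:H_{l+1}^p|\le p^d$, and by Theorem \ref{theorem tame} applied to $H_l$, each element of $H_{l+1}$ is a product of $O(d^{1-1/r})$ values.
Applying Lemma \ref{lemma step} to $H_0,\ldots,H_{l-1}$, we see that each element of $W=H_1$ is a product of $O((l+1)d^{1-1/r})$ values.

If $W$ is powerful, we can take $l=1$, because the terms of the lower central series of a powerful group are powerfully embedded in it \cite[Section 1]{LM}.

In general, we claim that the least $l$ with $r^l\ge2d$ works; this will finish the proof.
Write $K=H_{l+1}$. Since $H_l\le\gamma_{2d}(G)$ and $|K:\Phi(\Phi(K))|\le p^{2d}$, we have
$$
K'\le[K,H_l]\le[K,_{2d}\,G]\le\Phi(\Phi(K)).
$$
It is enough to show that $\Phi(\Phi(K))\le K^{p^2}$, so assume that $K^{p^2}=1$.
Modulo $(K')^p[K',K]$, the subgroup $\Phi(K)$ is central in $K$ and is generated by elements of order dividing $p$.
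Therefore $K'\le\Phi(\Phi(K))\le(K')^p[K',K]$.
This forces $K'=1$, and then $\Phi(\Phi(K))=1$.
\end{proof}

\section{Proof of Theorem C}
\label{section C}

As Guralnick does for abelian Sylow subgroups in \cite{G,G3}, we reduce the problem to the case of a $p$-group.
We use Yoshida's transfer theorem \cite[Theorem 10.1]{I}: if a Sylow $p$-subgroup $P$ of a finite group $H$ has no quotient isomorphic to $C_p\wr C_p$, then $P\cap H'=P\cap N_H(P)'$.
The groups $P$ in Theorem C have no such quotient.

\begin{lemma}
\label{lemma normalizer}
Under the hypotheses of Theorem C, $P$ is a Sylow subgroup of $\gamma_r(N_G(P))$.
\end{lemma}
\begin{proof}
Let $N=N_G(P)$. Since $\gamma_r(N)\le N_W(P)$, the subgroup $P_0=P\cap\gamma_r(N)$ is the Sylow $p$-subgroup of $\gamma_r(N)$.
Put $U=W'O^p(W)$, so that $W=PU$.
By the Frattini argument $G=NW=NU$, whence $W=\gamma_r(N)U=P_0U$ and $P=P_0(P\cap U)$.
If $X$ is a complement to $P$ in $N_W(P)$, then Yoshida's theorem gives
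$$
P\cap U=P\cap W'=P\cap N_W(P)'=P'[P,X].
$$
By coprime action, $[P,X]=[P,_{r-1}\,X]\le P_0$. Thus $P=P_0P'$, and so $P=P_0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lemma normalizer}, we may assume that $P$ is normal in $G$.
As $W/P$ is a $p'$-group and $G/W$ is nilpotent, $G/P$ has a normal $p$-complement. We write it as $PQ/P$, with $Q$ a $p'$-group.
The Schur--Zassenhaus theorem and the Frattini argument give $G=PQS$, where $S$ is a Sylow $p$-subgroup of $N_G(Q)$.
Put $R=[P,Q]$ and $C=C_P(Q)=P\cap S$.
Then $P=RC$, so $G=RQS$ and $RQ$ is normal in $G$.
Both $P$ and $\gamma_r(S)$ map onto $\gamma_r(G/RQ)$, and $\gamma_r(S)\le P\cap S$. Therefore
$$
P=R\,\gamma_r(S)\qquad\text{and}\qquad\gamma_r(S)\le C.
$$
If $R=1$, then $P=\gamma_r(S)$. Since $|P:P^p|\le p^2$, and $|P:P^p|\le p$ if $P$ is cyclic, the result follows from Theorem A.

So assume that $R\ne1$. Then $Q$ acts non-trivially on the vector space $V=P/\Phi(P)$, and $p$ is odd.
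Every subgroup $U$ of $P$ is metacyclic, hence powerful. Thus, if $U$ is $Q$-invariant, each factor $U^{p^i}/U^{p^{i+1}}$ is a quotient of the $Q$-module $U/\Phi(U)$.
In particular, an element of $Q$ which is fixed-point-free on $U/\Phi(U)$ is fixed-point-free on $U$.
We distinguish two cases.

Suppose first that $C_V(Q)=0$. We claim that some $q\in Q$ is fixed-point-free on $V$.
Otherwise every element of $Q$ has the eigenvalue $1$. As $\dim V\le2$ and these elements are semisimple, the determinant is faithful on $Q/C_Q(V)$.
This group is then cyclic, and a vector fixed by a generator lies in $C_V(Q)$, a contradiction.
For such a $q$, the map $g\mapsto[g,q]$ is a permutation of $P$, and so $P=\{[g,q,\ldots,q]\mid g\in P\}$.

Suppose now that $C_V(Q)\ne0$. Then $V=[V,Q]\oplus C_V(Q)$ is a sum of two lines, and $Q$ acts on the first by a character $\chi\ne1$.
Every $Q$-composition factor of $P$ is trivial or affords $\chi$.
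Since $R=[R,Q]$, only $\chi$ occurs in $R/\Phi(R)$.
The line $[V,Q]$ is $S$-invariant, so $\chi$ is trivial on $[Q,S]$. As $Q=[Q,S]C_Q(S)$, there is $q\in C_Q(S)$ with $\chi(q)\ne1$, and then $C_R(q)=1$.
It follows that $R\cap C=1$, so $\gamma_r(S)\cong P/R$ is cyclic.
By Theorem \ref{theorem uniserial}, there are $x_2,\ldots,x_r\in S$ such that
$$
\gamma_r(S)=\{[s,x_2,\ldots,x_r]\mid s\in S\}.
$$
Put $y_i=x_iq$. Since $q$ is a power of $y_i$, the map $u\mapsto[u,y_i]$ is a permutation of $R$.
For $u\in R$ and $s\in S$ we have $[us,y_i]=[u,y_i]^s[s,x_i]$, so commutation with $y_i$ maps the coset $Rs$ onto $R[s,x_i]$.
Consequently
$$
\{[g,y_2,\ldots,y_r]\mid g\in RS\}=R\,\gamma_r(S)=P,
$$
as we wanted.
\end{proof}

\section{Proof of Theorem D}
\label{section D}

We use a compactness argument like the one in \cite{HM}.

\begin{proof}[Proof of Theorem D]
Let $G$ be a pro-$p$ group satisfying the hypothesis of Theorem A, and let $k$ be the integer part of the bound given there.
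The compact space $(\{1,\ldots,r\}\times G^{r-1})^k$, where the powers are Cartesian, parametrizes the $k$-tuples of slices of $G$.
For an open normal subgroup $N$, let $X_N$ be the set of parameters for which $S_1\cdots S_kN=WN$.
This set is closed. It is non-empty by Theorem A applied to $G/N$, because the bound increases with $d$ and $\{1\}$ is a slice.
Since $X_{N\cap N'}\subseteq X_N\cap X_{N'}$ for any two open normal subgroups $N$ and $N'$, some parameter lies in all the sets $X_N$.
The corresponding product $S_1\cdots S_k$ is compact and dense in $W$, so it equals $W$.

Similarly, the hypotheses of Theorem B pass to finite quotients. If $k$ is the integer part of the relevant bound, then the set of products of $k$ values is compact and dense in $W$, so it equals $W$.
\end{proof}

\section{Examples}
\label{section examples}

The lower bounds for Theorems A and B come from a standard counting argument.

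\begin{example}
\label{example sharp}
Let $F$ be the free group of rank $n\ge2$. By Witt's formula, $\gamma_r(F)/\gamma_{r+1}(F)$ is free abelian of rank at least $n^r/(2r)$.
Given a prime $p$ and $1\le d\le n^r/(2r)$, choose $N$ of index $p^d$ in $\gamma_r(F)$ with $\gamma_r(F)^p\gamma_{r+1}(F)\le N$.
The finitely generated nilpotent group $F/N$ has no $p'$-torsion, so it is residually a finite $p$-group.
Hence there is an $n$-generator finite $p$-group $G$ in which $W$ is central and elementary abelian of order $p^d$.

In this group a $\gamma_r$-value depends only on the classes of its entries modulo $\Phi(G)$.
So a slice has at most $p^n$ elements, and there are at most $p^{nr}$ values.
Thus at least $d/n$ slices are needed to obtain $W$, and some element of $W$ needs at least $d/(nr)$ values.
If $d\le2^{r-1}/r$, we can take $n=2$, and $\lceil d/2\rceil$ slices are necessary.
For arbitrary $d$ we can take $n=\lceil2d^{1/r}\rceil\le3d^{1/r}$, which gives the lower bounds $d^{1-1/r}/3$ for slices and $d^{1-1/r}/(3r)$ for values.
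\end{example}

\begin{example}
\label{example rank}
Let $G$ be the group of block upper unitriangular matrices over $\F_p$ with $2r+1$ diagonal blocks, of sizes $m,1,\ldots,1,m$.
Then $W$ consists of the matrices $x$ for which $x-1$ is supported on the blocks $(i,j)$ with $j-i\ge r$.
The central subgroup $Z$ corresponding to the $m\times m$ corner block lies in $W'$, so $d(W)\le2rm+r^2$.

Each element of $G$ is congruent modulo $Z$ to a matrix $x$ for which $x-1$ is supported on the $2r-1$ middle rows and columns, and then $\rk(x-1)<4r$.
Since $\rk(xy-1)\le\rk(x-1)+\rk(y-1)$, every commutator $z$ satisfies $\rk(z-1)<8r$.
So an element of $Z$ with invertible corner block needs at least $m/(8r)$ commutators, and in particular that many $\gamma_r$-values.
For fixed $r$, this grows linearly with $d(W)$.
\end{example}

\begin{example}
\label{example Sylow}
Let $p\ge5$ and let $P=\langle x,y\rangle$ be the free $2$-generator group of exponent $p$ and class $4$.
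Let $\tau$ be the automorphism inverting $x$ and $y$, and put $G=P\rtimes\langle\tau\rangle$.
Then $\gamma_r(G)=P$ for all $r\ge2$, and $\gamma_4(P)\le Z(G)$.
The rule $[x,y,u,v]\mapsto uv$ identifies $\gamma_4(P)$ with the symmetric square of $P/P'$, that is, with the space of binary quadratic forms over $\F_p$.
Let $z\in\gamma_4(P)$ correspond to an irreducible form.

Suppose that $z=[g,h]$. As $z$ is central, $\langle g,h\rangle$ is nilpotent, and we may replace $g$ and $h$ by their $p$-parts, which lie in $P$.
They are dependent modulo $P'$, because $z\in\gamma_3(P)$.
Since $[g,h]=[g,g^ih]$, we may assume that $h\in P'$, after replacing $z$ by $z^{-1}$ if necessary.
Now $P'$ is abelian, so $g\notin P'$, and then $z\in\gamma_4(P)$ forces $h\in\gamma_3(P)$.
This makes $z$ a product of two linear forms, a contradiction.
Hence the $2$-generator group $P$ does not consist of $\gamma_r$-values of $G$.
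\end{example}

\begin{thebibliography}{99}

\bibitem{DN}
R.\,S. Dark and M.\,L. Newell, On conditions for commutators to form a subgroup, \textit{J. London Math. Soc. (2)} \textbf{17} (1978), 251--262.

\bibitem{DF}
G.\,A. Fern\'andez-Alcober and I. de las Heras, Commutators in finite $p$-groups with $2$-generator derived subgroup, \textit{Israel J. Math.} \textbf{232} (2019), 109--124.

\bibitem{Gr}
M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in: \textit{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem{G}
R.\,M. Guralnick, Commutators and commutator subgroups, \textit{Adv. Math.} \textbf{45} (1982), 319--330.

\bibitem{G2}
R.\,M. Guralnick, Generation of the lower central series, \textit{Glasgow Math. J.} \textbf{23} (1982), 15--20.

\bibitem{G3}
R.\,M. Guralnick, Generation of the lower central series II, \textit{Glasgow Math. J.} \textbf{25} (1984), 193--201.

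\bibitem{D}
I. de las Heras, Commutators in finite $p$-groups with $3$-generator derived subgroup, \textit{J. Algebra} \textbf{546} (2020), 201--217; arXiv:1903.06245.

\bibitem{HM}
I. de las Heras and M. Morigi, Lower central words in finite $p$-groups, \textit{Publ. Mat.} \textbf{65} (2021), 243--269; arXiv:1907.11479.

\bibitem{I}
I.\,M. Isaacs, \textit{Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

\bibitem{L}
M. Lazard, Groupes analytiques $p$-adiques, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{26} (1965).

\bibitem{LGM}
C.\,R. Leedham-Green and S. McKay, \textit{The Structure of Groups of Prime Power Order}, Oxford University Press, 2002.

\bibitem{LM}
A. Lubotzky and A. Mann, Powerful $p$-groups. I. Finite groups, \textit{J. Algebra} \textbf{105} (1987), 484--505.

\bibitem{R}
D.\,M. Rodney, On cyclic derived subgroups, \textit{J. London Math. Soc. (2)} \textbf{8} (1974), 642--646.

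\end{thebibliography}

\end{document}
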